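\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\bn}{{\bf n}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bk}{\boldsymbol{\kappa}}
\newcommand{\br}{\boldsymbol{\varrho}}
\begin{document}

\title{Double $t$-channel singularity and the quadratic beam size effect
at $\mu^+\mu^-$ colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when finite beams regularize a $t$-channel singularity in the
physical region. In a tree diagram at most two stable exchanged particles can be
on shell at once. With one, the number of events is finite for every
normalizable initial state and any spins, and for a scalar pole the known linear
beam size formula is an exact upper bound. With two, the regularization can
fail: for $\mu^-\mu^+\to e^-\bar\nu_e\,e^+\nu_e Z$ the number of events diverges
logarithmically for every initial state. The muon width does not remove this
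divergence, but the length $\ell$ of the straight section does. The resulting
cross section is proportional to $\sigma_\bot^2\ln(\ell/\gamma\sigma_\bot)$,
where $\sigma_\bot$ is the transverse beam size. We calculate both the
coefficient and the constant under the logarithm.
\end{abstract}

{\it 1. Introduction.}---
When a decay product of one initial particle can be absorbed by the other, its
propagator has a pole in the physical region and the usual cross section is
infinite \cite{Peierls}. Ginzburg noticed that this happens in
$\mu^-\mu^+\to e\bar\nu_eW^+$ \cite{Ginzburg}. Melnikov and Serbo \cite{MS,MS2}
found that beams of finite size cure the divergence through the replacement
\begin{equation}
\int\frac{dq^2}{|q^2|^2}\to\frac{\pi a}{q_\bot},\qquad
a=\int_0^\infty d\varrho\,\frac{L(\varrho\,\bq_\bot/q_\bot)}{L}.
\label{MS}
\end{equation}
Here $q$ is the exchanged momentum, $L(\bb)$ is the luminosity at a transverse
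offset $\bb$ of the beams, and $L=L(0)$.

Eq.~(\ref{MS}) describes scattering on a cloud of real decay products
\cite{MKS}. Dams and Kleiss gave it a covariant form and included the production
of the unstable particle \cite{DK}. The most complete treatment is the recent one
of Corral Lorences, Liu, Panico and Wulzer \cite{CLPW}. They expand around the
classical limit to all orders and extract a uniquely defined short-distance cross
section. They stress that the singularity is resolved even at zero width, and
they find that quantum corrections are enhanced near the threshold for on-shell
exchange. Other approaches subtract or cancel the on-shell part \cite{Other}.
These results concern a single on-shell line, and the beam size formulas are
expansions for large beams.

At a muon collider, however, both beams decay. In this letter we show that
{\it finite beams give a finite answer in every quantum state when one exchanged
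particle is on shell, whereas with two on-shell particles the answer can be
infinite in every state.} We then derive the formula that takes the place of
Eq.~(\ref{MS}) in the second case.

The origin of the new divergence is simple. The neutrino cloud of a muon has the
transverse density $1/(4c\tau\varrho)$, where $c\tau=660$~m \cite{MKS}. Its
overlap with a finite muon beam converges. The overlap of two such clouds behaves
as $\int d^2\varrho/\varrho^2$ and diverges far outside both beams.

Collisions of real neutrinos from two muon beams have been proposed, and their
luminosity estimated, in Refs.~\cite{nunu}. Collisions of virtual neutrinos are
studied in Ref.~\cite{Bigaran}. To our knowledge neither the failure of the beam
size regularization nor the law that replaces it has been noted.

\medskip
{\it 2. Number of events for one and two on-shell lines.}---
Let $k_1,k_2$ be the initial momenta, $P=k_1+k_2$ and $s=P^2$. In the rest frame
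of $P$ we write ${\bf k}_1=-{\bf k}_2=p\,\bn$ and
$\langle\dots\rangle=\int d\Omega_{\bn}/4\pi$. Any pure initial state is a
function $\psi_P(\bn)$ with values in the spin space. We normalize it by
$\int d^4P\,\langle\psi^\dagger\psi\rangle=N_1N_2$, where $N_i$ are the numbers
of particles in the bunches. Mixed states follow by averaging. Integrating the
amplitude $M$ against the wave packet, with the two-body phase space
$p/(4\pi\sqrt s)$, gives the number of events
\begin{equation}
N_\epsilon=\int d^4P\,\frac{p^2}{\pi}\int d\Pi\,
\big|\langle M\psi_P\rangle\big|^2 .
\label{N}
\end{equation}
Here $d\Pi$ is the final phase space, with spin sums and cuts, divided by the
flux $4p\sqrt s$. Thus $d\Pi\,|M|^2$ is the usual cross section. The index
$\epsilon$ refers to the $i\epsilon$ in the propagators. We keep $s$ in a compact
range. The cuts are smooth Lorentz invariant functions of the final momenta that
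remove soft and collinear singularities.

In a tree diagram only the propagators on the path from particle 1 to particle 2
depend on $\bn$. Their momenta differ by sums of final momenta. If two of them
were on shell with energies of the same sign, one exchanged particle would decay
into the other. Hence, for stable exchanged particles, at most two denominators
vanish at once. They belong to decay products of particles 1 and 2, with masses
$\mu_i$ and momenta $q_1=k_1-p_3$, $q_2=k_2-p_4$:
\begin{equation}
t_1=q_1^2-\mu_1^2={\rm const}+2p\,\bn\cdot\bp_3,\qquad
t_2=q_2^2-\mu_2^2={\rm const}-2p\,\bn\cdot\bp_4 .
\label{t}
\end{equation}
Here $p_3$ and $p_4$ are the total momenta of the other decay products, and we
assume $\bp_3,\bp_4\ne0$. The components of $q_i$ transverse to $\bn$ are
$\bq_{i\bot}$, with lengths $q_{i\bot}$ and azimuths $\varphi_i$.

After a partition of unity, the singular part of any diagram has the form
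\[
M=\frac{R}{t_1+i\epsilon}\qquad\mbox{or}\qquad
M=\frac{R}{(t_1+i\epsilon)(t_2+i\epsilon)},
\]
with a smooth numerator $R$. We write $d\sigma_{\rm red}=d\Pi\,R^\dagger R$,
which is a matrix in the initial spins. There are three results.

For one line put $t_1=2p|\bp_3|(\bn\cdot{\bf e}-c_0)$ with
${\bf e}=\bp_3/|\bp_3|$. The pole is in the physical region for $|c_0|<1$. We
allow the threshold $|c_0|=1$ to lie inside the cuts, provided the gradient of
$c_0$ on the phase space does not vanish there.\footnote{For a two-body final
state $c_0$ depends only on $s$. It is then enough that $dc_0/ds\neq0$ at the
threshold and that the distribution of $s$ be bounded.}

(A) {\it With one singular line, $N_\epsilon$ has a finite limit $N$ for every
normalizable state and any spins. If all particles are spinless and $R$ does not
depend on $\bn$, the contribution of the region $|c_0|<1$ obeys
\begin{equation}
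N<N_1N_2\;\overline{\frac{p}{2J+1}\int d\sigma_{\rm red}\,
\frac{\delta(t_1)}{q_{1\bot}}}\;.
\label{A}
\end{equation}
The bar is the average over $s$ and over the angular momentum $J$ in the initial
state. The ratio of the two sides tends to unity as $J\to\infty$.}

To compare with Eq.~(\ref{MS}), introduce the impact parameter $b=(J+\frac12)/p$.
For classical beams $N_1N_2\,\overline{1/2b}=\int d^2b\,L(\bb)/2b=\pi aL$, with
$a$ averaged over the azimuth. So Eq.~(\ref{MS}), written in terms of $J$, is a
strict upper bound for beams of any size.

For two lines we call a configuration a {\it pinch} if
\begin{equation}
t_1=t_2=0,\qquad \xi\,\bq_{1\bot}=(1-\xi)\,\bq_{2\bot}
\quad\mbox{for some }\xi\in[0,1].
\label{pinch}
\end{equation}
These are the Landau equations for the integral over $\bn$ \cite{Landau}. They
state that both decay products are real and leave the beam axis in the same
direction. We call a pinch regular if $q_{1\bot}q_{2\bot}\ne0$, if
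${\bf V}=\xi\bp_3-(1-\xi)\bp_4\ne0$, and if $t_1$, $t_2$, $\varphi_1-\varphi_2$
have independent gradients on the final phase space. We call a state smooth if
each $\bn$-derivative of $\psi_P$ is bounded by a square integrable function of
$P$.

(B) {\it Suppose that all pinches inside the cuts are regular. Then for a smooth
state
\begin{equation}
N_\epsilon=\ln\frac1\epsilon\int d^4P\,\langle\psi^\dagger C\psi\rangle+O(1),
\qquad
C=\pi^2\!\int d\sigma_{\rm red}\,
\frac{\delta(t_1)\,\delta(t_2)\,\delta(\varphi_1-\varphi_2)}
{q_{1\bot}q_{2\bot}} .
\label{B}
\end{equation}
For an arbitrary normalizable state, $\liminf N_\epsilon/\ln(1/\epsilon)$ is at
least $\int d^4P\,\langle\psi^\dagger C\psi\rangle$.}

Without a pinch, smooth states therefore give a finite answer. If there is a
pinch and $C$ is positive definite, every state gives an infinite one. The
coefficient of the logarithm depends only on the distribution of momenta and
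spins. It is insensitive to the size, shape and position of the beams.

A finite answer then requires a limit on the flight of the decay products. We
describe this limit by
\begin{equation}
\frac1{t_i+i\epsilon}\to G_i(t_i)=-i\int_0^\infty d\alpha\,g_i(\alpha)\,
e^{i\alpha t_i},\qquad w_i=|g_i|^2,
\label{G}
\end{equation}
where $g_i$ is integrable and of bounded variation, and $g_i(0)=1$. The exchanged
particle travels the distance $2\alpha q_i$, so its transverse range is of the
order of $\varrho_m=\max_i q_{i\bot}\int w_i\,d\alpha$. The function $g_i$ for a
collider is given in Section~4.

For the next statement we neglect the energy and angular spread of the beams, as
in Ref.~\cite{MS}. We take $L(\bb)$ smooth and rapidly decreasing, with a fixed
shape and a large size $a$. It obeys $\int d^2b\,L(\bb)=N_1N_2$. The cuts are
smooth but need not be invariant. We assume that $t_i$ and $\bq_{i\bot}$ can be
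used among the coordinates of the final phase space. The $g_i$ may depend on the
remaining coordinates.

(C) {\it For $r=1$ or $r=2$ singular lines,
\begin{equation}
N=(2\pi)^r\!\int\! d\sigma_{\rm red}\prod_{i=1}^r\Big[\delta(t_i)
\int_0^\infty\! d\alpha_i\,w_i(\alpha_i)\Big]L(\bb)
+O\Big(\frac{N_1N_2}{a^{3-r}}\ln^r\Big(2+\frac{\varrho_m}{a}\Big)\Big),
\label{C}
\end{equation}
where $d\sigma_{\rm red}$ is averaged over the initial spins and
\[
\bb=2\alpha_1\bq_{1\bot}\quad(r=1),\qquad
\bb=2\alpha_1\bq_{1\bot}-2\alpha_2\bq_{2\bot}\quad(r=2).
\]
The constant in the remainder depends on $g_i$ only through its maximum and its
total variation.}

For $r=1$ the leading term is known \cite{DK}, and it reduces to Eq.~(\ref{MS})
when $\varrho_m\gg a$. For $r=2$ it grows as $N_1N_2\ln(\varrho_m/a)$. Since
$N_1N_2/L\sim a^2$, the observable cross section $N/L$ is proportional to
$a^2\ln(\varrho_m/a)$.

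\medskip
{\it 3. Derivation of the basic formulas.}---
We begin with (A). Put $z=c_0-i\epsilon/(2p|\bp_3|)$ and
$\vartheta=|1-c_0^2|^{1/2}$. Let $\psi_J$ be the part of $\psi$ made of spherical
harmonics of degree $J$. Heine's expansion $1/(z-x)=\sum(2J+1)Q_J(z)P_J(x)$ gives
\begin{equation}
\Big\langle\frac{\psi(\bn)}{z-\bn\cdot{\bf e}}\Big\rangle
=\sum_JQ_J(z)\,\psi_J({\bf e}).
\label{FH}
\end{equation}
To bound the Legendre functions, write $z=\cosh\zeta$ with ${\rm Re}\,\zeta\ge0$
and use the standard representation
\[
Q_J(z)=\int_0^\infty dv\,
\frac{e^{-(J+1/2)(\zeta+2v)}}{\sqrt{\sinh v\,\sinh(\zeta+v)}} .
\]
The quantity $|\sinh(\zeta+v)|^2=\sinh^2({\rm Re}\,\zeta+v)+\sin^2{\rm Im}\,\zeta$
is at least $\sinh^2v$. It is also at least $|\sinh\zeta|^2=|z^2-1|\ge\vartheta^2$.
The integrand is therefore bounded in modulus both by
$e^{-(2J+1)v}/\sqrt{v\vartheta}$ and by $1/\sinh v$. Using the first bound
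everywhere, or else the first for $v<\vartheta$ and the second for $v>\vartheta$,
we obtain
\begin{equation}
|Q_J(z)|^2<\frac{\pi}{(2J+1)\vartheta},\qquad
|Q_J(z)|\le2+\ln\coth\frac\vartheta2 ,
\label{Q}
\end{equation}
uniformly in $\epsilon$. The first inequality is a classical one of Bernstein
type (see \cite{Durand}). For $\epsilon=0$, $|c_0|<1$ and $J\to\infty$ it is
saturated, since small $v$ then dominates the integral.

The measure $d\Pi$ contains a uniform average over the orientation of the final
state, and hence over ${\bf e}$. For $R$ independent of $\bn$,
Eqs.~(\ref{N}) and (\ref{FH}) give
\[
N_\epsilon=\int d^4P\int d\Pi\,\frac{|R|^2}{4\pi\bp_3^2}
\sum_J|Q_J(z)|^2\,\langle|\psi_J|^2\rangle .
\]
For $|c_0|<1$ the orientation average of $\delta(t_1)$ is $1/(4p|\bp_3|)$, and at
the pole $q_{1\bot}=|\bp_3|\vartheta$. The first inequality in Eq.~(\ref{Q}) now
yields Eq.~(\ref{A}).

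For general $R$ we expand $R=\sum R_{lm}Y_{lm}(\bn)$, with
$\langle|Y_{lm}|^2\rangle=1$ and hence $|Y_{lm}|\le\sqrt{2l+1}$. Let
$\hat R=\sum\sqrt{2l+1}\,\max\|R_{lm}\|$, the maximum being taken over the
orientations of the final state. This sum is bounded because $R$ is smooth.
Applying Eq.~(\ref{FH}) to each $Y_{lm}\psi$ and using the triangle inequality,
we find
\[
N_\epsilon\le\int d^4P\,\langle\psi^\dagger\psi\rangle\int d\Pi\,
\frac{\hat R^2}{4\pi\bp_3^2}\Big(2+\ln\coth\frac\vartheta2\Big)^2 .
\]
The squared logarithm is integrable across the threshold. The limit
$\epsilon\to0$ exists by dominated convergence, which proves (A).

We turn to (B), first for a smooth state. The Schwinger representation reads
\begin{equation}
\langle M\psi\rangle=-\int_0^\infty\!\alpha\,d\alpha\,e^{-\epsilon\alpha}
\int_0^1\! d\xi\,\big\langle R\psi\,e^{i\alpha h}\big\rangle,\qquad
h=\xi t_1+(1-\xi)t_2={\rm const}+2p\,\bn\cdot{\bf V}.
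\label{Schw}
\end{equation}
Consider final states that have no pinch for any $\bn$, and split the sphere by a
partition of unity. Pieces in which at most one denominator vanishes give a finite
contribution by the argument for (A). Near a point with $t_1=t_2=0$ we have
$\nabla_{\bn}h\ne0$ for all $\xi$. Integration by parts in $\bn$ then makes the
integrand of Eq.~(\ref{Schw}) decrease faster than any power of $\alpha$, and the
contribution is bounded.

Now consider a neighbourhood of a final state with a regular pinch. The sets
$t_1=0$ and $t_2=0$ are distinct circles of nonzero radius, which touch at one
point. Away from that point at most one denominator vanishes, with a nonzero
gradient, and the contribution to $\langle M\psi\rangle$ is bounded. The same
holds near the ends $\xi=0,1$, where $\nabla_{\bn}h\ne0$.

There remains a stationary point $(\xi_*,\bn_*)$ of $h$, at which
\[
t_1=t_2\equiv\Delta,\qquad
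\xi_*=\frac{q_{2\bot}}{q_{1\bot}+q_{2\bot}},\qquad {\bf V}\parallel\bn_* .
\]
Choose coordinates $n_x,n_y$ on the sphere at $\bn_*$, with the $x$ axis along
$\bq_{1\bot}$. By Eq.~(\ref{t}), the nonzero second derivatives of $h$ are
\[
h_{\xi x}=-2p(q_{1\bot}+q_{2\bot}),\qquad
h_{xx}=h_{yy}=-2p\,\bn_*\cdot{\bf V}.
\]
The modulus of the Hessian determinant is thus
$H=8p^3(q_{1\bot}+q_{2\bot})^2|{\bf V}|\ne0$, and the stationary point depends
smoothly on the final state. The stationary phase theorem \cite{Hormander} gives,
up to a constant phase,
\[
\int d\xi\,\big\langle R\psi\,e^{i\alpha h}\big\rangle
=\frac{(R\psi)_*}{4\pi\sqrt H}\Big(\frac{2\pi}{\alpha}\Big)^{3/2}
e^{i\alpha\Delta}+O(\alpha^{-5/2}),
\]
uniformly in the neighbourhood. The remainder gives a bounded contribution to
Eq.~(\ref{Schw}). The leading term gives
$\int d\alpha\,\alpha^{-1/2}e^{-(\epsilon-i\Delta)\alpha}
=\sqrt{\pi/(\epsilon-i\Delta)}$, which is the square root singularity familiar
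from Mandelstam's unitarity integral \cite{Mandelstam}. Hence
\begin{equation}
|\langle M\psi\rangle|^2=\frac{\pi^2\,|R\psi|_*^2}{2H\sqrt{\Delta^2+\epsilon^2}}
+O\big((\Delta^2+\epsilon^2)^{-1/4}\big).
\label{sq}
\end{equation}
Since $d\Delta=\xi_*dt_1+(1-\xi_*)dt_2\ne0$, we may use $\Delta$ as a coordinate
on the phase space. The remainder is integrable in it, while
$\int d\Delta/\sqrt{\Delta^2+\epsilon^2}=2\ln(1/\epsilon)+O(1)$. Therefore
\begin{equation}
N_\epsilon=\ln\frac1\epsilon\int d^4P\int d\Pi\,
\frac{\pi\,\delta(\Delta)\,|R\psi|_*^2}{8p\,(q_{1\bot}+q_{2\bot})^2|{\bf V}|}
+O(1).
\label{log}
\end{equation}
To first order near the pinch,
\[
t_1=\Delta-2p\,q_{1\bot}n_x,\qquad t_2=\Delta+2p\,q_{2\bot}n_x,
\]
\[
|\varphi_1-\varphi_2|=|n_y|\,
\Big|\frac{\bn_*\cdot\bp_3}{q_{1\bot}}-\frac{\bn_*\cdot\bp_4}{q_{2\bot}}\Big|
=|n_y|\,\frac{(q_{1\bot}+q_{2\bot})|{\bf V}|}{q_{1\bot}q_{2\bot}} .
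\]
It follows that
\[
\big\langle\delta(t_1)\,\delta(t_2)\,\delta(\varphi_1-\varphi_2)\big\rangle
=\frac{q_{1\bot}q_{2\bot}\,\delta(\Delta)}
{8\pi p\,(q_{1\bot}+q_{2\bot})^2|{\bf V}|},
\]
and Eq.~(\ref{log}) turns into Eq.~(\ref{B}).

For an arbitrary state we use rotational invariance. It makes $N_\epsilon$ a sum
of non-negative terms over the total angular momentum $J$. So $N_\epsilon$ can
only decrease if we keep the components with $J\le J_0$. The truncated state
contains finitely many spherical harmonics and is smooth, so Eq.~(\ref{B})
applies to it. Since $C$ is bounded, the limit $J_0\to\infty$ completes the proof
of (B).

Finally we derive (C). We start from the formula of Ref.~\cite{KSS} for beams with
narrow momentum spread,
\[
N=\int\frac{d^2\kappa}{(2\pi)^2}\,\tilde L(\bk)\,\sigma(\bk),\qquad
\tilde L(\bk)=\int d^2b\,e^{i\bk\cdot\bb}L(\bb).
\]
In $\sigma(\bk)$ the initial momenta are shifted by $\pm\bk/2$ in the amplitude
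and by $\mp\bk/2$ in its conjugate. Let $t_i$ now denote the mean of the two
denominators. Line $i$ then supplies the factor
$G_i(t_i-\lambda_i)G_i^*(t_i+\lambda_i)$, where $\lambda_1=\bk\cdot\bq_{1\bot}$
and $\lambda_2=-\bk\cdot\bq_{2\bot}$.

We integrate over the $t_i$ at fixed $\bq_{i\bot}$, so that the $\lambda_i$ stay
constant. The numerators, the cuts and the Jacobian form a smooth function
$F(t;\bk)$ of compact support in $t$. Its Fourier transform
$\hat F(\beta;\bk)=\int d^rt\,e^{i\beta\cdot t}F$ decreases rapidly in $\beta$.
With $g_i=0$ for $\alpha<0$, Eq.~(\ref{G}) gives exactly
\[
\int d^rt\,F\prod_iG_iG_i^*=\int d^r\beta\,\hat F\prod_iK_i(\beta_i,\lambda_i),
\]
\[
K(\beta,\lambda)=\int d\alpha\,g(\alpha)\,g^*(\alpha-\beta)\,
e^{-i\lambda(2\alpha-\beta)} .
\]
Let $D$ be the product of $\max|g|$ and the total variation of $g$ on the whole
line. Integration by parts gives
$|K(0,\lambda)|\le\min(\int w\,d\alpha,\;D/|\lambda|)$. Moreover,
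\[
K(\beta,\lambda)-K(0,\lambda)=(e^{i\lambda\beta}-1)K(0,\lambda)
+e^{i\lambda\beta}\!\int d\alpha\,g(\alpha)
\big[g^*(\alpha-\beta)-g^*(\alpha)\big]e^{-2i\lambda\alpha}.
\]
Each of these two terms is at most $D|\beta|$ in modulus, so
\begin{equation}
|K(\beta,\lambda)-K(0,\lambda)|\le2D|\beta|
\label{K}
\end{equation}
for all $\lambda$, whatever the range of $g$.

Replace every $K_i(\beta_i,\lambda_i)$ by $K_i(0,\lambda_i)$, and $F(t;\bk)$ by
$F(t;0)$. The integral over $\beta$ gives $(2\pi)^rF(0;0)$. The integral over
$\bk$ turns $\tilde L(\bk)\prod e^{-2i\lambda_i\alpha_i}$ into $L(\bb)$. This is
the leading term of Eq.~(\ref{C}).

To estimate the error, note that the bound on $K(0,\lambda)$ implies
\[
\int d^2q_{i\bot}\,|K_i(0,\lambda_i)|
=O\big(\kappa^{-1}\ln(2+\kappa\varrho_m)\big)
\]
on a bounded region. By Eq.~(\ref{K}), each discarded term either has one such
factor replaced by $O(1)$ or carries an extra $O(\kappa)$ from $F$. The error in
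$\sigma(\bk)$ is thus $O(\kappa^{1-r}\ln^r(2+\kappa\varrho_m))$. The function
$\tilde L$ is at most $N_1N_2$ in modulus and decreases rapidly for $\kappa\gg1/a$.
Integration over $\bk$ gives the remainder in Eq.~(\ref{C}).

\medskip
{\it 4. The cross section of the process
$\mu^-\mu^+\to e^-\bar\nu_e\,e^+\nu_eZ$.}---
The $Z$ boson may be treated as stable, or replaced by a $\tau$ or quark pair from
its decay. The final state carries no muon flavour, so the path between the initial
lines consists of muon and $\nu_\mu$ propagators. The muon propagators cannot be
on shell. The two neutrino propagators have $p_3=p_{e^-}+p_{\bar\nu_e}$ and
$p_4=p_{e^+}+p_{\nu_e}$. The complete tree amplitude therefore has the form
$R/(t_1t_2)$ with $R$ smooth.

At $t_1=t_2=0$ the numerator is the product of two decay amplitudes and the
amplitude of $\nu_\mu\bar\nu_\mu\to Z$. For $s\gg m^2$, where $m$ is the muon
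mass, the factorization of Ref.~\cite{MS} applied to each line gives
\begin{equation}
d\sigma_{\rm red}=\hat\sigma(x_1x_2s)\prod_{i=1,2}
\frac{x_im\,d\Gamma_i}{\pi}\,dt_i\,\frac{d\varphi_i}{2\pi},\qquad
d\Gamma=2\Gamma(1-y)(1+2y)\,dx\,dy
\label{red}
\end{equation}
for unpolarized muons. Here $\hat\sigma$ is the $\nu_\mu\bar\nu_\mu$ cross
section, $\Gamma=1/c\tau$, $x_i$ are the energy fractions of the neutrinos,
$y_1=p_3^2/m^2$ and $y_2=p_4^2/m^2$. On shell
$q_\bot=m\sqrt{x(1-x-y)}$, and the electron mass is neglected.

Above the $Z$ threshold, the configurations with $0<y_i<1-x_i$ and
$\varphi_1=\varphi_2$ are regular pinches. Indeed $q_{i\bot}\neq0$, and
${\bf V}\ne0$ because $\bp_3$ and $\bp_4$ are almost opposite. For polarized muons
the factor $1+2y$ becomes a spin matrix with the Michel eigenvalues
$(1+2y)\pm(1-2y)$. Both are positive, so $C$ is positive definite. By (B),
{\it the number of events is infinite for every initial state of the two muons.}

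This divergence arises because Eq.~(\ref{N}) lets the muons travel on straight
lines from the infinite past. We model a collider by a straight section of length
$\ell$ before the collision point, and ignore neutrinos emitted earlier. Each
decay vertex is then multiplied by a function of its light-cone coordinate. This
coordinate differs from that of the annihilation point by
$2\alpha xE=\gamma\eta$, where $E=\gamma m$ is the beam energy and
$\eta=2xm\alpha$. The annihilation point lies within a bunch length, plus a
distance of the order of $\ell/\gamma^2$, from the crossing point. We neglect this
in comparison with $\ell$. Then $\eta$ is the proper time by which the decay
precedes the crossing, and Eq.~(\ref{G}) holds with
\[
w=e^{\Gamma\eta}\,\theta(T-\eta),\qquad T=\ell/\gamma .
\]
The exponential grows with $\eta$ because the muons were more numerous at earlier
times.

For cuts that keep $q_{i\bot}^2$ and $|t_i|$ of the order of $m^2$, the relative
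size of the remainder in Eq.~(\ref{C}) is $\ln(\varrho_m/a)/(ma)$. This is about
$10^{-9}$ for $a\sim10^{-3}$~cm. From here on we consider the leading, doubly
on-shell term. It is integrable up to the edges of the decay phase space.

Let $u=q_\bot/(xm)$ be the emission angle of the neutrino in units of $1/\gamma$.
Its transverse displacement is $\varrho=\eta u$, so that
$d\eta\,d\varphi/2\pi=d^2\varrho/(2\pi u\varrho)$. Eqs.~(\ref{C}) and (\ref{red})
give
\begin{equation}
dN=\hat\sigma\,\frac{d\Gamma_1\,d\Gamma_2}{4\pi^2u_1u_2}
\int d^2b\,L(\bb)\,U(b),\qquad
U(b)=\int d^2\varrho\,
\frac{w(\varrho/u_1)\,w(|\br-\bb|/u_2)}{\varrho\,|\br-\bb|},
\label{U}
\end{equation}
where $w$ is regarded as a function of $\eta$.

Put $u_<=\min(u_1,u_2)$ and $\varrho_0=Tu_<$. Up to $O(b/\varrho_0)$ the region of
integration is a disc of radius $\varrho_0$. For $\Gamma=0$ the radial integral
equals $\ln[2\varrho_0/b(1-\cos\varphi)]+O(b/\varrho_0)$, and the average of
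$\ln(1-\cos\varphi)$ is $-\ln2$. Restoring the width we have
\begin{equation}
\frac{U(b)}{2\pi}=\ln\frac{4\varrho_0}{b}
+\int_0^{\varrho_0}\frac{d\varrho}{\varrho}
\Big(e^{\Gamma\varrho(1/u_1+1/u_2)}-1\Big)+O\Big(\frac b{\varrho_0}\Big).
\label{Ulog}
\end{equation}
The second term is positive and grows with $\ell$. Thus {\it the muon width does
not regularize the divergence either.} For $\ell\ll\gamma c\tau$ this term is at
most about $2\ell/(\gamma c\tau)$, and we drop it.

As a check, Eqs.~(\ref{U}) and (\ref{Ulog}) give $\ln T$ the coefficient
$N_1N_2\int\hat\sigma\,d\Gamma_1d\Gamma_2/(2\pi u_1u_2)$. Substituting
Eq.~(\ref{red}) into Eq.~(\ref{B}), which was derived by a different method, gives
the same coefficient for $\ln(1/\epsilon)$.

Since $1-y=x(1+u^2)$, the remaining integrals have the weight
\begin{equation}
\frac{d\Gamma}{u}=4\Gamma x^2(1+u^2)\big[3-2x(1+u^2)\big]\,dx\,du,\qquad
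0<u<\sqrt{\frac{1-x}{x}} .
\label{weight}
\end{equation}
Its integral over $u$ is $\frac\pi2\Gamma f(x)\,dx$, where
\[
f(x)=\frac{24}{5\pi}\sqrt{x(1-x)}\Big(1+\frac{22}9x-\frac{16}9x^2\Big)
\]
is the normalized spectrum of Ref.~\cite{MS}. Writing
$dN=\hat\sigma\,dL_{\nu\bar\nu}$, we obtain the spectral luminosity of the real
neutrinos:
\begin{equation}
\frac{dL_{\nu\bar\nu}}{dx_1dx_2}=\frac\pi8\,\frac{N_1N_2}{(c\tau)^2}\,
f(x_1)f(x_2)\Big[\ln\frac{4\ell}{\gamma b_0}+\Lambda(x_1,x_2)\Big].
\label{lum}
\end{equation}
Here $\ln b_0$ is the average of $\ln b$ with the weight $L(\bb)$, and $\Lambda$ is
the average of $\ln u_<$ with the weights (\ref{weight}). The omitted terms in the
bracket vanish as $(b_0/T)\ln(T/b_0)$. The beam profiles enter only through $b_0$.
In particular, separating the beams by a distance $d$ with $a\ll d\ll T$ removes
the ordinary luminosity, but only replaces $b_0$ by $d$ in Eq.~(\ref{lum}).

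The total luminosity has a closed form. Integrating Eq.~(\ref{weight}) over $x$
leaves $2\Gamma\,du/(1+u^2)^2$. With $u=\tan(\theta/2)$ the normalized distribution
is $(1+\cos\theta)\,d\theta/\pi$, and the probability of a larger angle is
$(\pi-\theta-\sin\theta)/\pi$. The mean value of $\Lambda$ is therefore
\[
\bar\Lambda=\frac2{\pi^2}\int_0^\pi d\theta\,(1+\cos\theta)
(\pi-\theta-\sin\theta)\ln\tan\frac\theta2 .
\]
Only the part of the prefactor that is odd under $\theta\to\pi-\theta$ contributes.
It equals $(\frac\pi2-\theta)+\frac\pi2\cos\theta-\sin\theta\cos\theta$, and its
three terms give $-\frac72\zeta(3)$, $-\frac12\pi^2$ and $1$. Hence
\begin{equation}
L_{\nu\bar\nu}=\frac\pi8\,\frac{N_1N_2}{(c\tau)^2}
\Big[\ln\frac{4\ell}{\gamma b_0}-1-\frac{7\zeta(3)-2}{\pi^2}\Big].
\label{total}
\end{equation}
For identical round Gaussian beams $N_1N_2=4\pi\sigma_\bot^2L$ and
$b_0=2\sigma_\bot e^{-\gamma_E/2}$, where $\gamma_E$ is Euler's constant. Then
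\begin{equation}
\frac{L_{\nu\bar\nu}}{L}=\frac{\pi^2}{2}\Big(\frac{\sigma_\bot}{c\tau}\Big)^2
\Big[\ln\frac{\ell}{\gamma\sigma_\bot}-0.67\Big].
\label{gauss}
\end{equation}

For a narrow $Z$ of mass $M_Z$, with one helicity state for each neutrino,
\[
\hat\sigma(\hat s)=\sigma_ZM_Z^2\,\delta(\hat s-M_Z^2),\qquad
\sigma_Z=\frac{48\pi^2\,\Gamma(Z\to\nu_\mu\bar\nu_\mu)}{M_Z^3}\approx41\mbox{ nb}.
\]
With $x_0=M_Z^2/s$, the doubly on-shell cross section is
\begin{equation}
\frac NL=\frac{\pi^2}{2}\Big(\frac{\sigma_\bot}{c\tau}\Big)^2\sigma_Z\,x_0
\int_{x_0}^1\frac{dx}{x}\,f(x)f\Big(\frac{x_0}x\Big)
\Big[\ln\frac{2\ell}{\gamma\sigma_\bot}+\frac{\gamma_E}2
+\Lambda\Big(x,\frac{x_0}x\Big)\Big].
\label{Z}
\end{equation}
For $\sqrt s=2M_Z$, $\sigma_\bot=10^{-3}$~cm and $\ell=5$~m, Eq.~(\ref{gauss})
gives $6\cdot10^{-15}$, and Eq.~(\ref{Z}) is of the order of $10^{-7}$~fb. The
term that is formally infinite is thus far too small to be observed with such
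beams. The regions in which a neutrino is far off shell contribute separately and
are not calculated here.

\medskip
{\it In summary}, for tree diagrams with stable exchanged particles, finite beams
regularize one on-shell line in every quantum state. They do not regularize two
lines that form a regular pinch. The number of events then depends logarithmically
on the past history of the beams, and the linear beam size effect gives way to the
law $\sigma_\bot^2\ln(\ell/\gamma\sigma_\bot)$.

\end{document}
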